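\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hmargin={26mm,26mm},vmargin={30mm,35mm}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\IH}{\mathbb H}
\newcommand{\mesh}{\mathcal T_h}
\newcommand{\faces}{\mathcal F_h}
\newcommand{\sumT}{\sum_{T\in\mesh}}
\newcommand{\BL}{\mathcal B}
\newcommand{\Eh}{\mathcal E_h}
\newcommand{\GD}{{\Gamma_{\rm D}}}
\newcommand{\GI}{{\Gamma_{\rm I}}}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\uu}{\underline u_h}
\newcommand{\uv}{\underline v_h}
\newcommand{\ue}{\underline e_h}
\newcommand{\Ih}{\underline I_h}
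\newcommand{\ii}{\mathrm i}
\newcommand{\err}{\mathrm{err}_h}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The sharp resolution threshold for Hybrid High-Order and $hp$-finite element discretizations of the Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  High-order discretizations of the Helmholtz equation with wavenumber $\kappa$, mesh size $h$ and degree $p\gtrsim\log\kappa$ are known to be free of pollution when $\kappa h/p$ is below an unspecified small constant.
  We show that the sharp value of this constant is $2$.
  First, for any fixed value of $\kappa h/p$ below $2$, we prove quasi-optimal error estimates, uniform in $\kappa$, for a Hybrid High-Order (HHO) method on general polytopal meshes and for conforming finite elements.
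  Second, for any value above $2$, we prove that the relative error for plane waves stays bounded away from zero.
  For nonconforming methods on general meshes, the previous sufficient condition was that $\kappa h/\sqrt p$ be small.
  We assume, as usual, that the solution operator is polynomially bounded, but the boundary only has to be smooth rather than analytic or Gevrey.
\end{abstract}

\section{Introduction}

In this paper, we determine how coarse a mesh can be if a high-order method is to solve the Helmholtz equation without pollution.
The answer is the same for a Hybrid High-Order (HHO) method on polytopal meshes and for conforming finite elements: an element of degree $p$ may be up to $p/\pi$ wavelengths across.
\smallskip

We work with the following model problem.
Let $\Omega\subset\IR^d$, $d\in\{2,3\}$, be a bounded connected open set of class $C^\infty$, whose boundary components are divided into a Dirichlet part $\GD$ and a nonempty impedance part $\GI$.
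Set $V\coloneqq\{v\in H^1(\Omega): v|_\GD=0\}$.
Given $\kappa\ge1$, $f\in L^2(\Omega)$ and $g\in H^{1/2}(\GI)$, we seek $u\in V$ such that
\begin{equation}\label{eq: problem}
  a(u,v)\coloneqq(\nabla u,\nabla v)_\Omega-\kappa^2(u,v)_\Omega-\ii\kappa(u,v)_\GI=(f,v)_\Omega+(g,v)_\GI\qquad\forall v\in V.
\end{equation}

At fixed polynomial degree, the number of unknowns per wavelength needed to solve \eqref{eq: problem} accurately grows with $\kappa$; this is the pollution effect \cite{BabuskaSauter}.
Melenk and Sauter \cite{MS10,MS11} proved that conforming $hp$-finite elements avoid it.
If the boundary is analytic and the solution operator is polynomially bounded in $\kappa$, the method is quasi-optimal when $p\gtrsim\log\kappa$ and $\kappa h/p$ is small enough.
Their theory has been extended to variable coefficients \cite{LSW,BCM} and, recently, to Gevrey boundaries \cite{GMS}.
The admissible size of $\kappa h/p$ is not identified in these works, although it is this number that fixes the cost of the method.

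There is a long-standing prediction for it.
In one dimension, polynomials need $\pi$ degrees of freedom per wavelength to resolve a wave \cite{GottliebOrszag}, which corresponds to $\kappa h/p=2$.
Ainsworth \cite{Ainsworth} showed that the dispersion error on infinite uniform tensor-product grids starts to decay when $2p+1$ passes $\kappa h$.
A dispersion relation, however, gives no error bound for a boundary value problem, and it is not available on unstructured meshes.

On general meshes, even the correct power of $p$ has been missing.
For discontinuous Galerkin (DG) methods, Melenk, Parsania and Sauter \cite{MPS} need $\kappa h/\sqrt p$ to be small, and recover the condition on $\kappa h/p$ on regular meshes, where a large conforming subspace is available.
Polytopal meshes offer no such subspace.
Always with $p\gtrsim\log\kappa$, the known sufficient conditions and the one obtained here read
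\begin{align}
  \kappa h/p&\le c && \text{for some small $c$, on regular meshes \cite{MS11,BCM,GMS}},\notag\\
  \kappa h/\sqrt p&\le c && \text{for some small $c$, on irregular meshes \cite{MPS}},\label{eq: MPS}\\
  \kappa h/p&\le 2\theta && \text{for any fixed $\theta<1$, on regular and polytopal meshes}.\label{eq: resolution}
\end{align}
We also prove that no $\theta>1$ is admissible.
To the best of our knowledge, these are the first error estimates that reach the predicted threshold, and the first of this type on general $C^\infty$ domains.
On the other hand, we do not treat the variable coefficients, penetrable obstacles and perfectly matched layers covered by \cite{GMS}.
\smallskip

It is useful to see where the improvements come from.
The passage from $\sqrt p$ to $p$ rests on the idea by which Di Pietro and H\"ossjer \cite{DH} obtained $p$-optimal HHO estimates for the Poisson problem.
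They combine a full gradient reconstruction, a stabilization with weight $p/h$, and the optimal trace estimate for the $L^2$-orthogonal projector.
The defect in the discrete integration by parts formula is then of size $h/p$, whereas the interior penalty weight $p^2/h$ leads to the quantity $h/\sqrt p$ in \eqref{eq: MPS}.
We apply this formula to a vector field built from the high frequencies of a discrete function.
The outcome is that the scheme is coercive on all frequencies above $R\kappa$, for \emph{any} $R>1$.

The duality argument of \cite{Schatz,MS10} is therefore only needed for sources with frequencies below $R\kappa$.
We show that the corresponding solutions agree in $\Omega$, up to any fixed power of $\kappa^{-1}$, with functions on $\IR^d$ of polynomial size whose frequencies barely exceed $\kappa$.
This is the main technical result of the paper, and it takes the place of analytic regularity theory.
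Such functions are superpositions of plane waves, to each of which the one-dimensional rule applies.
\smallskip

Section \ref{sec: setting} collects notation and assumptions.
Sections \ref{sec: hho} and \ref{sec: fem} present the two schemes and state the main results.
These are proved in Section \ref{sec: analysis}, except for the approximation of solutions by band-limited functions, which is the object of Section \ref{sec: band}.

\section{Setting}\label{sec: setting}

\subsection{Mesh}

Let $\mesh$ be a finite partition of $\Omega$ into open elements $T$ of diameter $h_T$, and set $h\coloneqq\max_Th_T$.
We assume that, for a fixed $\varrho>0$, each $T$ is star-shaped with respect to a ball of centre $x_T$ and radius $\varrho h_T$.
Then $T$ is Lipschitz, and its outer unit normal satisfies
\begin{equation}\label{eq: star}
  (x-x_T)\cdot\bn_T\ge\varrho h_T\qquad\text{for almost every }x\in\partial T.
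\end{equation}
The skeleton is partitioned, up to a null set, into a finite set $\faces$ of faces.
Each face is either shared by two elements, or belongs to one element and lies in $\GD$ or in $\GI$.
Faces may be curved, as they must be on $\partial\Omega$.
Their number and size are not restricted, and the mesh need not be quasi-uniform.

\subsection{Inner products and norms}

Functions are complex-valued.
We write $(\cdot,\cdot)_X$ and $\|\cdot\|_X$ for the inner product and norm of $L^2(X)$, and $\|\cdot\|_{m,X}$ and $|\cdot|_{m,X}$ for the norm and seminorm of $H^m(X)$.
The $L^2(\IR^d)$-norm is simply $\|\cdot\|$, and the energy norm is $\|v\|_\kappa^2\coloneqq\|\nabla v\|_\Omega^2+\kappa^2\|v\|_\Omega^2$.
With $\widehat w$ the unitary Fourier transform, the space of functions with band limit $\Lambda$ is
\[
  \BL(\Lambda)\coloneqq\{w\in L^2(\IR^d):\widehat w(\xi)=0\text{ for }|\xi|>\Lambda\}.
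\]

\subsection{Local polynomial spaces and projectors}

Let $p\ge1$, and let $\IP^p$ be the space of polynomials of total degree $\le p$.
For $F\in\faces$ with unit normal $\bn_F$, we follow the treatment of curved faces in \cite{Yemm} and set
\[
  \mathcal M^p(F)\coloneqq\{(q+\bt\cdot\bn_F)|_F: q\in\IP^p,\ \bt\in(\IP^p)^d\}.
\]
On a flat face, this is $\IP^p(F)$.
The $L^2$-orthogonal projectors onto $\IP^p(T)$ and $\mathcal M^p(F)$ are denoted by $\Pi_T$ and $\Pi_F$.
The former acts on vector fields component by component.

\subsection{Stability assumption}

By the Fredholm alternative, unique continuation and elliptic regularity, problem \eqref{eq: problem} has a unique solution, which lies in $H^2(\Omega)$.
Let $Sf$ be the solution for $g=0$.
We fix $C_0,M\ge0$ and consider wavenumbers for which
\begin{equation}\label{eq: stability}
  \|Sf\|_{2,\Omega}\le C_0\kappa^M\|f\|_\Omega\qquad\forall f\in L^2(\Omega).
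\end{equation}
This is the usual assumption of the $hp$ theory.
It holds for all $\kappa\ge1$ when $\GD=\emptyset$ \cite{BSW}, and for a star-shaped obstacle inside a suitably star-shaped impedance boundary \cite{Hetmaniuk}.

We also fix $\theta\in(0,1)$.
The notation $x\lesssim y$ means $x\le Cy$, where $C$ may depend on $\Omega$, $\varrho$, $\theta$, $C_0$, $M$, and on the fixed exponents and band-limit ratios (named $m$, $N$, $R$, and so on) of the statement at hand.
It never depends on $\kappa$, $h$, $p$, or the functions involved.

\subsection{Local inequalities}

For $1\le m\le p+1$ and $v\in H^m(T)$, there is $q\in\IP^p$ such that
\begin{equation}\label{eq: jackson}
  |v-q|_{j,T}\lesssim\Big(\frac{h_T}{p}\Big)^{m-j}|v|_{m,T},\qquad0\le j\le m.
\end{equation}
This is the estimate of \cite{BabuskaSuri} on a cube, transferred to $T$ by scaling, Stein's extension operator and the Bramble--Hilbert lemma.

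The next estimate is the one on which \cite{DH} is built.
It is due to \cite{HSS} for tensor-product elements and to \cite{Chernov} for simplices.
Its validity on star-shaped elements is announced in \cite{DH} as a communication of S.~Lemaire.
We include a proof for completeness.

\begin{lem}[Trace approximation]
  For all $T\in\mesh$, $v\in H^1(T)$ and $q\in\IP^p$,
  \begin{equation}\label{eq: trace}
    \|v-\Pi_Tv\|_{\partial T}\lesssim\Big(\frac{h_T}{p}\Big)^{\frac12}|v-q|_{1,T}.
  \end{equation}
\end{lem}

\begin{proof}
  We may take $q=0$.
  The function $e\coloneqq v-\Pi_Tv$ is orthogonal to $(x-x_T)\cdot\nabla\Pi_Tv\in\IP^p$.
  Hence, by \eqref{eq: star} and the divergence theorem for $|e|^2(x-x_T)$,
  \[
    \varrho h_T\|e\|_{\partial T}^2\le d\|e\|_T^2+2\Re\big((x-x_T)\cdot\nabla v,e\big)_T
    \overset{\eqref{eq: jackson}}\lesssim\frac{h_T^2}{p}|v|_{1,T}^2.\qedhere
  \]
\end{proof}

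\section{HHO scheme}\label{sec: hho}

\subsection{Discrete problem}

The discrete space $\underline U_h$ consists of the pairs $\uv=(v_h,\nu_h)$ such that $v_T\coloneqq v_h|_T\in\IP^p(T)$ for all $T\in\mesh$, $\nu_h|_F\in\mathcal M^p(F)$ for all $F\in\faces$, and $\nu_h=0$ on $\GD$.
The interpolant $\Ih v\in\underline U_h$ of $v\in V$ has components $\Pi_Tv$ and $\Pi_Fv$.
The \emph{gradient reconstruction} $\bG_h\uv$ is the field with restrictions in $\IP^p(T)^d$ defined by
\begin{equation}\label{eq: G}
  (\bG_h\uv,\bt)_T=(\nabla v_T,\bt)_T+(\nu_h-v_T,\bt\cdot\bn_T)_{\partial T}\qquad\forall\bt\in\IP^p(T)^d.
\end{equation}
Since $\bt\cdot\bn_T|_F\in\mathcal M^p(F)$, integration by parts gives
\begin{equation}\label{eq: commutation}
  (\bG_h\Ih v)|_T=\Pi_T\nabla v\qquad\forall v\in V.
\end{equation}
For $\uu=(u_h,\mu_h)$ and $\uv=(v_h,\nu_h)$, we set
\begin{align*}
  s_h(\uu,\uv)&\coloneqq\sumT\frac{p}{h_T}(\mu_h-u_T,\nu_h-v_T)_{\partial T},\qquad|\uv|_s^2\coloneqq s_h(\uv,\uv),\\
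  a_h(\uu,\uv)&\coloneqq(\bG_h\uu,\bG_h\uv)_\Omega-\kappa^2(u_h,v_h)_\Omega-\ii\kappa(\mu_h,\nu_h)_\GI-\ii s_h(\uu,\uv).
\end{align*}
The scheme reads: Find $\uu\in\underline U_h$ such that
\begin{equation}\label{eq: scheme}
  a_h(\uu,\uv)=(f,v_h)_\Omega+(g,\nu_h)_\GI\qquad\forall\uv\in\underline U_h.
\end{equation}

\begin{rem}[Relation with other methods]
  The weight $p/h_T$ is that of \cite{DH}, here applied directly to $\nu_h-v_T$.
  Imaginary penalties are classical for this problem \cite{FengWu}.
  On simplices, \eqref{eq: scheme} is a hybridizable DG method of the kind studied in \cite{GriesmaierMonk,CLX}.
  The novelty thus lies in the estimates rather than in the scheme.
\end{rem}

\subsection{Main results}

We measure the error and the best local approximation error by
\[
  \err\coloneqq\|\nabla u-\bG_h\uu\|_\Omega+\kappa\|u-u_h\|_\Omega,\qquad
  \Eh(v)^2\coloneqq\sumT\min_{q\in\IP^p}\Big(|v-q|_{1,T}^2+\frac{h_T^2}{p^2}|v-q|_{2,T}^2\Big).
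\]
The function $\sigma(t)\coloneqq t\,e^{(1-t^2)/2}$ increases from $0$ to $1$ on $[0,1]$.
Under \eqref{eq: resolution}, we thus have
\begin{equation}\label{eq: sigma}
  \sigma_h\coloneqq\sigma\Big(\frac{\kappa h}{2\sqrt\theta\,p}\Big)\le\sigma(\sqrt\theta)<1
  \qquad\text{and}\qquad\sigma_h\lesssim\frac{\kappa h}{p}.
\end{equation}

\begin{thm}[Quasi-optimality]\label{thm: qo}
  There is $B_0\ge0$, independent of $\kappa$, $p$ and the mesh, such that, under \eqref{eq: resolution} and \eqref{eq: stability}, problem \eqref{eq: scheme} has a unique solution and
  \begin{equation}\label{eq: qo}
    \err\lesssim\big(1+\kappa^{B_0}\sigma_h^{p-1}\big)\,\Eh(u).
  \end{equation}
  In particular, if $p\ge1+B_0\log\kappa/|\log\sigma(\sqrt\theta)|$, then $\err\lesssim\Eh(u)$ and, for $2\le m\le p+1$,
  \[
    \err\lesssim\Big(\frac hp\Big)^{m-1}\Big(\sumT|u|_{m,T}^2\Big)^{\frac12}
  \]
  whenever the right-hand side is finite.
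\end{thm}

For a unit vector $\bb$, let $u_{\bb}(x)\coloneqq e^{\ii\kappa\bb\cdot x}$.
By \emph{plane-wave data} we mean $f=0$ and $g=\partial_{\bn}u_{\bb}-\ii\kappa u_{\bb}$, which models the scattering of $u_{\bb}$ by $\GD$.

\begin{thm}[Error estimates in terms of the data]\label{thm: data}
  For every $N\ge0$, there is $C_1$ such that, under \eqref{eq: resolution}, \eqref{eq: stability} and $p\ge C_1(1+\log\kappa)$,
  \begin{alignat}{2}
    \err&\lesssim\frac hp\|f\|_\Omega&\qquad&\text{if $g=0$},\label{eq: source}\\
    \err&\lesssim\kappa^{-N}&\qquad&\text{for plane-wave data}.\label{eq: plane}
  \end{alignat}
\end{thm}

\begin{thm}[Sharpness of the threshold]\label{thm: sharp}
  For every $\vartheta>1$, there is $c>0$ depending only on $\vartheta$ and $d$ with the following property.
  Let $p\ge1$, and let $\Omega'$ be a union of convex elements, each satisfying $\kappa h_T/p\ge2\vartheta$.
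  Then there is a unit vector $\bb$ such that, for every piecewise polynomial $v_h$ of degree $\le p$,
  \[
    \|u_{\bb}-v_h\|_{\Omega'}\ge c\,\|u_{\bb}\|_{\Omega'}.
  \]
\end{thm}

\begin{rem}[Meaning of sharpness]
  Let $\kappa\to\infty$ with $\kappa h/p$ bounded, and suppose that $\Omega'$ stays in a compact subset of $\Omega$ with $|\Omega'|\gtrsim1$.
  If $\GD=\emptyset$, the solution for plane-wave data is $u_{\bb}$.
  Then $\err\gtrsim\kappa$, a relative error of order one, and \eqref{eq: plane} fails.
  For general $\GD$, take $u=\chi u_{\bb}$ with a fixed $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $\Omega'$.
  Then $\|f\|_\Omega\lesssim\kappa$, and \eqref{eq: source} fails by a factor $\kappa$.
  This holds however large $p$ is, and for any method using these polynomials.
  We make no claim at $\kappa h/p=2$, nor about the ratio $\err/\Eh(u)$ above the threshold, where $\Eh(u)$ is itself large.
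\end{rem}

\begin{rem}[Unknowns per wavelength]
  Let $\kappa h=2\theta p$ with $p$ of order $\log\kappa$.
  Consider quasi-uniform meshes made of copies of one cell $T$ of diameter $h$, except in a boundary layer of width $O(h)$.
  As $\kappa\to\infty$, the $d$-th root of the number of element unknowns in a cube of side $2\pi/\kappa$ tends, on average, to
  \[
    \frac\pi\theta\Big(\frac{h^d}{d!\,|T|}\Big)^{1/d}.
  \]
  The face unknowns are of lower order.
  As $\theta\to1$, this gives $\pi$ for squares, about $2.76$ for regular hexagons, and about $2.44$ for truncated octahedra.
  Polytopal meshes therefore avoid pollution with fewer than $\pi$ unknowns per wavelength.
  The statement is asymptotic: we have not optimized $B_0$, $C_1$ or the hidden constants, and our bounds for them deteriorate as $\theta\to1$.
\end{rem}

\section{Conforming finite elements}\label{sec: fem}

\subsection{Discrete problem}

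Here $\mesh$ is a conforming mesh of curved simplices $T=\Phi_T(\widetilde T)$.
The $\widetilde T$ are shape-regular straight simplices, and the $\Phi_T$ are diffeomorphisms of $\IR^d$.
For each order $\ge1$, the derivatives of $\Phi_T$ and $\Phi_T^{-1}$ are bounded uniformly over the mesh family; hidden constants may depend on these bounds and on shape regularity.
The parametrizations of a shared edge or face agree up to an affine map.
We put
\[
  \lambda_T\coloneqq\sup_{\widetilde T}|D\Phi_T|,\qquad h\coloneqq\max_{T\in\mesh}\lambda_T\diam\widetilde T,
\]
where $|\cdot|$ is the operator norm.
A straight element, with $\Phi_T$ the identity, contributes its diameter.
With $V_h\coloneqq\{v\in V:v\circ\Phi_T\in\IP^p(\widetilde T)\text{ for all }T\}$, the scheme reads: Find $u_h\in V_h$ such that
\begin{equation}\label{eq: fem}
  a(u_h,v_h)=(f,v_h)_\Omega+(g,v_h)_\GI\qquad\forall v_h\in V_h.
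\end{equation}

\subsection{Main result}

\begin{thm}[Quasi-optimality of conforming finite elements]\label{thm: fem}
  For every $N\ge0$, there are $\kappa_0$ and $C_2$ such that, under \eqref{eq: resolution}, \eqref{eq: stability}, $\kappa\ge\kappa_0$ and $p\ge C_2(1+\log\kappa)$, problem \eqref{eq: fem} has a unique solution and
  \[
    \|u-u_h\|_\kappa\lesssim\min_{v_h\in V_h}\|u-v_h\|_\kappa.
  \]
  For plane-wave data, moreover, $\|u-u_h\|_\kappa\lesssim\kappa^{-N}$.
\end{thm}

Theorem \ref{thm: sharp}, applied to the straight elements, shows that the threshold is sharp in the same sense as before.

\section{Error analysis}\label{sec: analysis}

\subsection{Preliminary lemmas}

The proof of the first lemma is postponed to Section \ref{sec: band}.

\begin{lem}[Band-limited approximation of solutions]\label{lem: band}
  For all $R_*>1$ and $N\ge0$, there are $R\in(1,R_*)$ and $B\ge0$ such that the following holds whenever $\kappa$ satisfies \eqref{eq: stability}.
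  \begin{enumerate}
  \item[(a)] For every $\phi\in\BL(R\kappa)$, there is $w\in\BL(R_*\kappa)$ with $\|S\phi-w\|_{2,\Omega}\lesssim\kappa^{-N}\|\phi\|$ and $\|w\|\lesssim\kappa^B\|\phi\|$.
  \item[(b)] If $u$ is the solution for plane-wave data, there is $w\in\BL(R_*\kappa)$ with $\|u-w\|_{2,\Omega}\lesssim\kappa^{-N}$ and $\|w\|\lesssim\kappa^B$.
  \end{enumerate}
\end{lem}

The constant $2$ enters through the second lemma.

\begin{lem}[Polynomial approximation of band-limited functions]\label{lem: cheb}
  Let $X\subset\IR^d$ be open with $\diam X\le l\lesssim1$, and let $t\coloneqq\Lambda l/(2p)\le\sqrt\theta$.
  For every $w\in\BL(\Lambda)$, there is $q\in\IP^p$ such that
  \[
    \|w-q\|_{W^{2,\infty}(X)}\lesssim\Lambda^{2+\frac d2}\sigma(t)^{p-1}\|w\|.
  \]
\end{lem}

\begin{proof}
  Let $0<|\xi|\le\Lambda$.
  For $x\in X$, the variable $s=x\cdot\xi/|\xi|$ lies in $I=[s_0,s_0+l]$, where $s_0$ is its infimum.
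  Let $E(s)\coloneqq e^{\ii|\xi|s}$.
  The Bernstein ellipse of $I$ with parameter $1/t$ has semi-minor axis $l(t^{-1}-t)/4$, so on it $|E''|\le\Lambda^2e^{p(1-t^2)/2}$.
  The $j$-th Chebyshev coefficient of $E''$ on $I$ is therefore at most $2\Lambda^2e^{p(1-t^2)/2}t^j$ in modulus \cite[Theorem 8.1]{Trefethen}.
  Dropping the terms with $j\ge p-1$ leaves a uniform error $\lesssim\Lambda^2\sigma(t)^{p-1}$.
  Integrating twice from $s_0$, we obtain $q_\xi\in\IP^p$, bounded and measurable in $\xi$, such that
  \[
    \|e^{\ii\xi\cdot x}-q_\xi\|_{W^{2,\infty}(X)}\lesssim\Lambda^2\sigma(t)^{p-1}.
  \]
  Take $q\coloneqq(2\pi)^{-d/2}\int\widehat w(\xi)q_\xi\,{\rm d}\xi$ and use $\|\widehat w\|_{L^1}\lesssim\Lambda^{d/2}\|w\|$.
\end{proof}

Given $R>1$ and an $L^2$ function $v$ on a domain, we extend $v$ by zero and split it as $v=v^\flat+v^\sharp$, where $v^\flat$ is the orthogonal projection onto $\BL(R\kappa)$.
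By Plancherel's theorem, the field $\bt_v\coloneqq\nabla\Delta^{-1}v^\sharp\in H^1(\IR^d)^d$ satisfies
\begin{equation}\label{eq: tau}
  \nabla\cdot\bt_v=v^\sharp,\qquad
  \|\bt_v\|\le\frac{\|v^\sharp\|}{R\kappa},\qquad
  \|\nabla\bt_v\|=\|v^\sharp\|,\qquad
  \|\bt_v\|_\GI\lesssim\kappa^{-\frac12}\|v^\sharp\|,
\end{equation}
where the last bound follows from the multiplicative trace inequality.

Restoring coercivity by a low-frequency term is a known device; see, e.g., \cite{GS}.
What matters below is that any $R>1$ will do.
We also need the result on the half-space $\IH\coloneqq\IR^{d-1}\times(0,\infty)$ with $\kappa=1$, where $\partial\IH$ is entirely of Dirichlet or entirely of impedance type, and $V$, $a$, $\|\cdot\|_\kappa$ are defined accordingly.

\begin{lem}[Coercivity up to low frequencies]\label{lem: garding}
  Let $R>1$, and let $D=\Omega$, or $D=\IH$ and $\kappa=1$. Then
  \begin{equation}\label{eq: garding}
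    \|v\|_\kappa^2\lesssim\big|a(v,v)+2\kappa^2\|v^\flat\|^2\big|\qquad\forall v\in V.
  \end{equation}
  Moreover, for every $f\in L^2(D)$, there are $\phi\in\BL(R\kappa)$ and $v\in H^2(D)$ satisfying the homogeneous boundary conditions such that
  \begin{equation}\label{eq: splitting}
    -\Delta v-\kappa^2v=f-\phi\quad\text{in }D,\qquad\|v\|_{2,D}+\|\phi\|\lesssim\|f\|_D.
  \end{equation}
\end{lem}

\begin{proof}
  We have $\|v^\sharp\|^2=(\nabla\cdot\bt_v,v)_D=-(\bt_v,\nabla v)_D+(\bt_v\cdot\bn,v)_\GI$.
  By \eqref{eq: tau}, it follows that $\kappa\|v^\sharp\|\le R^{-1}\|\nabla v\|_D+C\kappa^{1/2}\|v\|_\GI$, and Young's inequality gives
  \[
    \kappa^2\|v^\sharp\|^2\le R^{-1}\|\nabla v\|_D^2+C|\Im a(v,v)|.
  \]
  Since $\|v\|_D^2=\|v^\flat\|^2+\|v^\sharp\|^2$, we infer
  \[
    \Re a(v,v)+2\kappa^2\|v^\flat\|^2\ge(1-R^{-1})\|\nabla v\|_D^2+\kappa^2\|v^\flat\|^2-C|\Im a(v,v)|.
  \]
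  These two inequalities imply \eqref{eq: garding}.

  By the Lax--Milgram lemma, there is $v\in V$ with $a(v,z)+2\kappa^2(v^\flat,z)_D=(f,z)_D$ for all $z\in V$, and $\kappa\|v\|_\kappa\lesssim\|f\|_D$.
  Set $\phi\coloneqq2\kappa^2v^\flat$.
  As $\partial_{\bn}v=\ii\kappa v$ on $\GI$, elliptic regularity for the Laplacian yields $\|v\|_{2,D}\lesssim\|\Delta v\|_D+\kappa\|v\|_{1,D}\lesssim\|f\|_D$.
\end{proof}

\subsection{Analysis of the HHO scheme}

\begin{lem}[Discrete integration by parts]\label{lem: ibp}
  For $\bt\in H^1(\Omega)^d$ and $\uv\in\underline U_h$, let
  \[
    \mathcal D_h(\bt,\uv)\coloneqq(\bt,\bG_h\uv)_\Omega+(\nabla\cdot\bt,v_h)_\Omega-(\bt\cdot\bn,\nu_h)_\GI.
  \]
  Then
  \begin{equation}\label{eq: ibp}
    |\mathcal D_h(\bt,\uv)|\lesssim\Big(\sumT\frac{h_T^2}{p^2}\min_{\boldsymbol q\in(\IP^p)^d}|\bt-\boldsymbol q|_{1,T}^2\Big)^{\frac12}|\uv|_s.
  \end{equation}
\end{lem}

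\begin{proof}
  Testing \eqref{eq: G} with $\Pi_T\bt$ and integrating by parts, we get
  \[
    (\bt,\bG_h\uv)_T+(\nabla\cdot\bt,v_T)_T=(\Pi_T\bt\cdot\bn_T,\nu_h-v_T)_{\partial T}+(\bt\cdot\bn_T,v_T)_{\partial T}.
  \]
  Since $\nu_h$ is single-valued and vanishes on $\GD$, we also have $(\bt\cdot\bn,\nu_h)_\GI=\sum_T(\bt\cdot\bn_T,\nu_h)_{\partial T}$. Hence
  \[
    \mathcal D_h(\bt,\uv)=\sumT\big((\Pi_T\bt-\bt)\cdot\bn_T,\nu_h-v_T\big)_{\partial T},
  \]
  and we conclude by the Cauchy--Schwarz inequality and \eqref{eq: trace}.
\end{proof}

\begin{lem}[Consistency]
  If $u$ solves \eqref{eq: problem}, then $|\Ih u|_s\lesssim\Eh(u)$ and
  \begin{equation}\label{eq: consistency}
    \big|a_h(\Ih u,\uv)-(f,v_h)_\Omega-(g,\nu_h)_\GI\big|\lesssim\Eh(u)|\uv|_s\qquad\forall\uv\in\underline U_h.
  \end{equation}
\end{lem}

\begin{proof}
  On a face $F$ of $T$, we have $\Pi_Fu-\Pi_Tu=\Pi_F(u-\Pi_Tu)$, so the first bound follows from \eqref{eq: trace}.
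  By \eqref{eq: commutation}, $f=-\Delta u-\kappa^2u$ and $g=\partial_{\bn}u-\ii\kappa u$, the expression inside the modulus in \eqref{eq: consistency} equals $\mathcal D_h(\nabla u,\uv)-\ii s_h(\Ih u,\uv)$.
  It remains to apply \eqref{eq: ibp} and the first bound.
\end{proof}

\begin{lem}[Discrete coercivity up to low frequencies]
  Let $R>1$ and assume \eqref{eq: resolution}. For all $\uv\in\underline U_h$,
  \begin{equation}\label{eq: discrete garding}
    \|\bG_h\uv\|_\Omega^2+\kappa^2\|v_h\|_\Omega^2\lesssim|a_h(\uv,\uv)|+\kappa^2\|v_h^\flat\|^2.
  \end{equation}
\end{lem}

\begin{proof}
  With $\bt\coloneqq\bt_{v_h}$, we have
  \begin{align*}
    \|v_h^\sharp\|^2&=(\nabla\cdot\bt,v_h)_\Omega=-(\bt,\bG_h\uv)_\Omega+(\bt\cdot\bn,\nu_h)_\GI+\mathcal D_h(\bt,\uv)\\
    &\le\Big(\frac{1}{R\kappa}\|\bG_h\uv\|_\Omega+C\kappa^{-\frac12}\|\nu_h\|_\GI+C\frac hp|\uv|_s\Big)\|v_h^\sharp\|,
  \end{align*}
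  where we used \eqref{eq: tau} and \eqref{eq: ibp} in the last step.
  Now $\kappa h/p\le2$ and
  \begin{equation}\label{eq: imaginary}
    -\Im a_h(\uv,\uv)=\kappa\|\nu_h\|_\GI^2+|\uv|_s^2.
  \end{equation}
  Young's inequality thus gives $\kappa^2\|v_h^\sharp\|^2\le R^{-1}\|\bG_h\uv\|_\Omega^2+C|a_h(\uv,\uv)|$.
  We insert this into
  \[
    \|\bG_h\uv\|_\Omega^2=\Re a_h(\uv,\uv)+\kappa^2\|v_h^\sharp\|^2+\kappa^2\|v_h^\flat\|^2
  \]
  and use $R^{-1}<1$ to bound first $\|\bG_h\uv\|_\Omega$ and then $\kappa\|v_h^\sharp\|$.
\end{proof}

Since $\Eh$ is a seminorm, \eqref{eq: jackson} and Lemma \ref{lem: cheb} (on each element, with $l=h$) show that, under \eqref{eq: resolution},
\begin{equation}\label{eq: E bound}
  \Eh(v)\lesssim\frac hp\|v-w\|_{2,\Omega}+\kappa^4\sigma_h^{p-1}\|w\|\qquad\forall v\in H^2(\Omega),\quad\forall w\in\BL(\theta^{-\frac12}\kappa).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: qo}]
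  Take $R$ and $B$ from Lemma \ref{lem: band} with $R_*=\theta^{-1/2}$ and $N=0$, and set $B_0\coloneqq B+5$.
  Let $\uu$ be any solution of \eqref{eq: scheme}, and let $\ue\coloneqq\uu-\Ih u$, with element component $e_h$.
  By \eqref{eq: consistency},
  \begin{equation}\label{eq: error equation}
    |a_h(\ue,\uv)|\lesssim\Eh(u)|\uv|_s\qquad\forall\uv\in\underline U_h.
  \end{equation}
  Choosing $\uv=\ue$ and recalling \eqref{eq: imaginary}, we get
  \begin{equation}\label{eq: first bounds}
    |\ue|_s\lesssim\Eh(u),\qquad|a_h(\ue,\ue)|\lesssim\Eh(u)^2.
  \end{equation}

  It remains to control the low frequencies.
  Let $z\coloneqq S\overline{e_h^\flat}$.
  By Lemma \ref{lem: band}(a) and \eqref{eq: E bound},
  \begin{equation}\label{eq: dual}
    \kappa\Eh(z)\lesssim\big(1+\kappa^{B_0}\sigma_h^{p-1}\big)\|e_h^\flat\|.
  \end{equation}
  We apply \eqref{eq: consistency} to $z$ with test function $\overline{\ue}$.
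  Since $(\overline{e_h^\flat},\overline{e_h})_\Omega=\|e_h^\flat\|^2$ and $a_h(\Ih z,\overline{\ue})=a_h(\ue,\overline{\Ih z})$, this gives
  \[
    \|e_h^\flat\|^2\lesssim|a_h(\ue,\overline{\Ih z})|+\Eh(z)|\ue|_s
    \overset{\eqref{eq: error equation},\eqref{eq: first bounds}}\lesssim\Eh(u)\big(|\Ih z|_s+\Eh(z)\big)\lesssim\Eh(u)\Eh(z).
  \]
  Combining this with \eqref{eq: dual}, \eqref{eq: first bounds} and \eqref{eq: discrete garding}, we obtain
  \[
    \|\bG_h\ue\|_\Omega+\kappa\|e_h\|_\Omega+|\ue|_s\lesssim\big(1+\kappa^{B_0}\sigma_h^{p-1}\big)\Eh(u).
  \]
  For zero data, this forces $\uu=0$, so the square system \eqref{eq: scheme} is uniquely solvable.
  Finally, \eqref{eq: jackson} and $\kappa h/p\le2$ give $\|\nabla u-\Pi_T\nabla u\|_T+\kappa\|u-\Pi_Tu\|_T\lesssim|u-q|_{1,T}$ for all $q\in\IP^p$.
  With \eqref{eq: commutation} and a triangle inequality, \eqref{eq: qo} follows.
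  The remaining assertions follow from \eqref{eq: sigma} and \eqref{eq: jackson}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: data}]
  For $C_1$ large, Theorem \ref{thm: qo} reduces the task to bounding $\Eh(u)$.
  \smallskip

  \noindent\emph{Proof of \eqref{eq: source}.}
  Let $R$ and $B$ be as in the previous proof.
  By \eqref{eq: splitting}, $u=v+S\phi$.
  Lemma \ref{lem: band}(a) then provides $w\in\BL(\theta^{-1/2}\kappa)$ with $\|u-w\|_{2,\Omega}\lesssim\|f\|_\Omega$ and $\|w\|\lesssim\kappa^B\|f\|_\Omega$.
  For $p\ge2$, \eqref{eq: E bound} and \eqref{eq: sigma} yield
  \[
    \Eh(u)\lesssim\frac hp\big(1+\kappa^{B+5}\sigma(\sqrt\theta)^{p-2}\big)\|f\|_\Omega,
  \]
  and the bracket is bounded if $C_1$ is large.
  \smallskip

  \noindent\emph{Proof of \eqref{eq: plane}.}
  Use Lemma \ref{lem: band}(b) with the given $N$ in \eqref{eq: E bound}, and enlarge $C_1$.
\end{proof}

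\subsection{Analysis of the conforming scheme}

\begin{proof}[Proof of Theorem \ref{thm: fem}]
  We first show that, for each fixed $m$, all $v\in V\cap H^2(\Omega)$ and all $w\in\BL(\theta^{-1/4}\kappa)$,
  \begin{equation}\label{eq: fem approximation}
    \min_{v_h\in V_h}\|v-v_h\|_\kappa\lesssim\kappa\|v-w\|_{2,\Omega}+\big(\kappa^{1-m}+\kappa^8\sigma_h^{p-1}\big)\|w\|.
  \end{equation}
  On the regular reference simplex, projection-based interpolation is a projection onto $\IP^p$ which is bounded from $H^2$ to $H^1$ uniformly in $p$.
  Its trace on a vertex, edge or face is determined by the trace of its argument there, so it defines a conforming interpolant \cite{MelenkRojik}.
  By scaling and the Bramble--Hilbert lemma, and since $h\lesssim1\le\kappa$,
  \[
    \min_{v_h\in V_h}\|v-v_h\|_\kappa^2\lesssim\kappa^2\sumT\min_{q\in\IP^p}|v\circ\Phi_T-q|_{2,\widetilde T}^2.
  \]
  We have $|(v-w)\circ\Phi_T|_{2,\widetilde T}\lesssim\|v-w\|_{2,T}$.
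  To treat $w\circ\Phi_T$, we apply Lemma \ref{lem: transfer} below to the map $y\mapsto\kappa\Phi_T(y/\kappa)$ and to the $O(\kappa^2)$ bumps of the partition \eqref{eq: partition} whose supports meet $\kappa\widetilde T$, each centred at a point of $\kappa\widetilde T$.
  Summing, scaling back, and using $\lambda_T\gtrsim1$ and the Sobolev embedding, we find $w_T\in\BL(\lambda_T\theta^{-1/2}\kappa)$ with
  \[
    \|w\circ\Phi_T-w_T\|_{W^{2,\infty}(\widetilde T)}\lesssim\kappa^{-m}\|w\|,\qquad\|w_T\|\lesssim\kappa^3\|w\|.
  \]
  Lemma \ref{lem: cheb} applies to $w_T$ on $\widetilde T$ with $\sigma(t)\le\sigma_h$.
  As $\sum_T|\widetilde T|\lesssim1$, this proves \eqref{eq: fem approximation}.

  Now take $R$ and $B$ from Lemma \ref{lem: band} with $R_*=\theta^{-1/4}$ and $N=3$.
  Let $u_h$ solve \eqref{eq: fem}, and set $e\coloneqq u-u_h$ and $z\coloneqq S\overline{e^\flat}$.
  By \eqref{eq: fem approximation} with $m\ge B+3$ and $C_2$ large, there is $z_h\in V_h$ with $\|z-z_h\|_\kappa\lesssim\kappa^{-2}\|e^\flat\|$.
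  The form $a$ is bounded in $\|\cdot\|_\kappa$ uniformly in $\kappa$, so Galerkin orthogonality gives
  \[
    \|e^\flat\|^2=a(z,\overline e)=a(e,\overline{z-z_h})\lesssim\kappa^{-2}\|e\|_\kappa\|e^\flat\|.
  \]
  Hence, by \eqref{eq: garding}, for all $v_h\in V_h$,
  \[
    \|e\|_\kappa^2\lesssim|a(e,u-v_h)|+\kappa^{-2}\|e\|_\kappa^2.
  \]
  The last term is absorbed for $\kappa\ge\kappa_0$.
  This proves quasi-optimality, hence uniqueness and existence.
  The bound for plane-wave data follows from Lemma \ref{lem: band}(b), with $N+1$ in place of $N$, and \eqref{eq: fem approximation}.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
  \emph{One dimension.}
  Let $I=(-1,1)$, let $\Pi$ be the $L^2(I)$-orthogonal projector onto $\IP^p$, and let $v(s)\coloneqq e^{\ii\omega s}$.
  We claim that
  \begin{equation}\label{eq: 1d}
    \|v-\Pi v\|_I\ge c_1(\vartheta)>0\qquad\text{whenever }\omega\ge\sqrt\vartheta\,p.
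  \end{equation}
  The Legendre operator $\mathcal L\coloneqq-\partial_s(1-s^2)\partial_s$ commutes with $\Pi$, and its eigenvalues on $\IP^p$ are at most $p(p+1)\le\omega^2/\vartheta+\omega$.
  For $\delta\in(0,1)$, rescaling a fixed function gives $0\le\psi\in C_c^\infty(-\delta,\delta)$ with $\|\psi\|_I=1$ and $\int\psi=c_0\sqrt\delta$, where $c_0>0$ is absolute.
  For $\varphi\coloneqq\psi v$, direct differentiation gives $\|(\mathcal L-\omega^2)\varphi\|_I\le\delta^2\omega^2+C_\delta\omega$.
  Thus, for $\omega\ge\omega_0(\delta,\vartheta)$,
  \[
    \|\Pi\varphi\|_I\le\frac{\delta^2\omega^2+C_\delta\omega}{(1-\vartheta^{-1})\omega^2-\omega}\le\frac{2\delta^2}{1-\vartheta^{-1}},
    \qquad
    \|v-\Pi v\|_I\ge|(v,\varphi-\Pi\varphi)_I|\ge c_0\sqrt\delta-\frac{2\sqrt2\,\delta^2}{1-\vartheta^{-1}}.
  \]
  We fix $\delta$ so that the last quantity is positive.
  For $1\le\omega\le\omega_0$, only finitely many $p$ occur, and $\|v-\Pi v\|_I$ is positive and continuous in $\omega$.
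  This proves \eqref{eq: 1d}.
  \smallskip

  \noindent\emph{Convex elements.}
  Let $T\subset\Omega'$, let $[x_1,x_2]$ be a diameter of $\overline T$ with direction $\bb_T$, and let $\lambda\coloneqq\vartheta^{-1/4}$.
  For each $x\in T$, the segment $(1-\lambda)x+\lambda[x_1,x_2]$ lies in $T$.
  The chords of $T$ parallel to $\bb_T$ of length $\ge\lambda h_T$ therefore cover $(1-\lambda)T+\lambda x_1$, a set of measure $(1-\lambda)^d|T|$.
  If $\bb\cdot\bb_T\ge\lambda$, the restriction of $u_{\bb}$ to such a chord, rescaled to $I$, has frequency $\omega\ge\lambda^2\kappa h_T/2\ge\sqrt\vartheta\,p$.
  By \eqref{eq: 1d} and Fubini's theorem,
  \[
    \|u_{\bb}-\Pi_Tu_{\bb}\|_T^2\ge\tfrac12c_1^2(1-\lambda)^d|T|.
  \]
  These directions $\bb$ form a fixed fraction of the unit sphere.
  Summing over $T\subset\Omega'$ and averaging over all $\bb$ gives the result.
\end{proof}

\section{Band-limited approximation of solutions}\label{sec: band}

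This section proves Lemma \ref{lem: band}; it does not involve the mesh.
We use the variable $y=\kappa x$, so that the wavenumber is $1$ and the domain is $\Omega_\kappa\coloneqq\kappa\Omega$.
The homogeneous boundary conditions become $u=0$ on $\kappa\GD$ and $\partial_{\bn}u-\ii u=0$ on $\kappa\GI$.
We set $L\coloneqq\kappa^{1/2}$.
The lemma follows by iterating the next result, which improves a band-limited approximation by a factor $L^{-1}$ at polynomial cost.

\begin{prop}[Improvement step]\label{prop: step}
  For every $R'>1$, there is $R\in(1,R')$ with the following property.
  Let $u\in H^2(\Omega_\kappa)$ satisfy the homogeneous boundary conditions and $(\Delta+1)u=\phi$ in $\Omega_\kappa$, with $\phi\in\BL(R)$.
  Let $w\in\BL(R)$ and $K\coloneqq\|u\|_{2,\Omega_\kappa}+\|\phi\|+\|w\|$.
  Then, for every integer $m\ge2$, there is $w'\in\BL(R')$ such that
  \[
    \|u-w'\|_{2,\Omega_\kappa}\lesssim L^{-1}\|u-w\|_{2,\Omega_\kappa}+\kappa^{2-m}K,\qquad\|w'\|\lesssim\kappa^{3m+7}K.
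  \]
\end{prop}

\begin{proof}[Proof of Lemma \ref{lem: band}]
  (a) Fix an integer $J\ge2(N+M+2)$.
  Starting from $R^{(J)}\coloneqq R_*$, choose $R^{(J)}>\dots>R^{(0)}\eqqcolon R>1$ so that Proposition \ref{prop: step} applies to each consecutive pair.
  These numbers do not depend on $m$.
  Let $u(y)\coloneqq(S\phi)(y/\kappa)$.
  Its source lies in $\BL(R)$, and by \eqref{eq: stability} the sum $K_0$ of $\|u\|_{2,\Omega_\kappa}$ and the norm of this source satisfies $K_0\lesssim\kappa^{M+d/2}\|\phi\|$.
  We construct $w^{(j)}\in\BL(R^{(j)})$ and exponents $\beta_j\ge0$ such that
  \[
    \|u-w^{(j)}\|_{2,\Omega_\kappa}\lesssim L^{-j}K_0,\qquad\|w^{(j)}\|\lesssim\kappa^{\beta_j}K_0.
  \]
  We start from $w^{(0)}=0$ and $\beta_0=0$.
  To pass from $j$ to $j+1$, we apply the proposition with $m=\beta_j+J+2$ and set $\beta_{j+1}\coloneqq\beta_j+3m+7$.
  The function $w(x)\coloneqq w^{(J)}(\kappa x)$ then lies in $\BL(R_*\kappa)$, and
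  \[
    \|S\phi-w\|_{2,\Omega}\lesssim\kappa^{2-\frac d2}L^{-J}K_0\lesssim\kappa^{-N}\|\phi\|,\qquad\|w\|\lesssim\kappa^{\beta_J+M}\|\phi\|.
  \]

  (b) We work in the original variables.
  Fix $\chi\in C_c^\infty(\IR^d)$ equal to $1$ near $\GI$ and to $0$ near $\GD$.
  Then $u=\chi u_{\bb}+S(\Delta+\kappa^2)(\chi u_{\bb})$.
  Take $R$ from (a) with $N+2$ in place of $N$, and let $\psi$ be the projection of $\chi u_{\bb}$ onto $\BL(R\kappa)$.
  The Fourier transform of $\chi u_{\bb}$ is $\widehat\chi(\xi-\kappa\bb)$ and $R>1$, so $\|\chi u_{\bb}-\psi\|_{2,\IR^d}$ decays faster than any power of $\kappa$.
  By \eqref{eq: stability}, $u$ differs from $\psi+S(\Delta+\kappa^2)\psi$ by $O(\kappa^{-N})$ in $H^2(\Omega)$.
  We conclude by applying (a) to $(\Delta+\kappa^2)\psi\in\BL(R\kappa)$, whose norm is $O(\kappa^2)$.
\end{proof}

Proposition \ref{prop: step} is proved by localizing at the scale $L$, on which both cutoffs and boundary curvature are perturbations of size $L^{-1}$.

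\subsection{Cutoffs and changes of variables}

A \emph{bump} centred at $y_0$ is a smooth function $\chi$ supported in $\{|y-y_0|\lesssim L\}$ with $|\partial^\alpha\chi|\lesssim L^{-|\alpha|}$ for each multi-index $\alpha$.
We use the partition of unity by bumps
\begin{equation}\label{eq: partition}
  \chi_j(y)\coloneqq\chi_0(y/L-j),\qquad j\in\mathbb Z^d,
\end{equation}
where $\chi_0\in C_c^\infty(\IR^d)$ is a fixed function whose integer translates sum to $1$.

\begin{lem}[Stability of band limits]\label{lem: transfer}
  Let $\chi$ be a bump centred at $y_0$, and let $\Phi:\IR^d\to\IR^d$ satisfy $|\partial^\alpha\Phi|\lesssim\kappa^{1-|\alpha|}$ for each $|\alpha|\ge1$.
  Fix $R,\epsilon>0$ and an integer $m\ge0$.
  For every $w\in\BL(R)$, there is $w_1\in\BL(|D\Phi(y_0)|R+\epsilon)$ such that
  \[
    \|\chi\,(w\circ\Phi)-w_1\|_{m,\IR^d}\lesssim\kappa^{-m}\|w\|,\qquad\|w_1\|\lesssim\kappa\|w\|.
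  \]
\end{lem}

\begin{proof}
  Let $w_1$ be the orthogonal projection of $\chi\,(w\circ\Phi)$ onto the stated space.
  Then $\|w_1\|\lesssim L^{d/2}\|w\|_{L^\infty}\lesssim\kappa\|w\|$.
  Write $\Phi(y)=\Phi(y_0)+A(y-y_0)+Q(y)$ with $A\coloneqq D\Phi(y_0)$.
  Since $L^2=\kappa$, we have $|\partial^\alpha Q|\lesssim L^{-|\alpha|}$ on $\supp\chi$ for all $\alpha$.
  Hence $\chi e^{\ii\xi\cdot Q}$ is a bump, uniformly for $|\xi|\le R$, and for every $n$
  \[
    \big|\widehat{\chi e^{\ii\xi\cdot\Phi}}(\eta)\big|\lesssim L^d\big(1+L|\eta-A^{\mathsf T}\xi|\big)^{-n}.
  \]
  If $|\eta|\ge|A|R+\epsilon$, then $|\eta-A^{\mathsf T}\xi|\gtrsim1+|\eta|$.
  Integrating against $\widehat w(\xi)$, we see that the Fourier transform of $\chi\,(w\circ\Phi)-w_1$ is $\lesssim L^{d-n}(1+|\eta|)^{-n}\|w\|$ in modulus.
  It suffices to take $n$ large.
\end{proof}

\subsection{The half-space problem}

We write points of $\IH$ as $(y',t)$.
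In the Dirichlet case, we set $\mathcal CU\coloneqq U$ and $\mathfrak s\coloneqq2$.
In the impedance case, we set $\mathcal CU\coloneqq-\partial_tU-\ii U$ and $\mathfrak s\coloneqq1$.

\begin{lem}[Band-limited approximation on the half-space]\label{lem: flat}
  For every $R_2>1$, there is $R_1\in(1,R_2)$ with the following property.
  Let $U\in H^2(\IH)$ and $F,\Psi\in\BL(R_1)$ satisfy
  \[
    (\Delta+1)U=F+F_1\quad\text{in }\IH,\qquad\mathcal CU=\Psi+\Psi_1\quad\text{on }\partial\IH.
  \]
  Set $E\coloneqq\|F_1\|_\IH+\|\Psi_1\|_{\mathfrak s,\IH}$ and $K_1\coloneqq\|U\|_{2,\IH}+\|F\|+E$.
  Then, for every $\delta\in(0,1]$, there is $W\in\BL(R_2)$ such that
  \[
    \|U-W\|_{2,\IH}\lesssim E+\delta K_1,\qquad\|W\|\lesssim\delta^{-3}K_1,
  \]
  with constants depending only on $R_2$ and $d$.
\end{lem}

\begin{proof}
  Let $\epsilon\coloneqq\frac14\min(1,R_2-1)$, $\alpha\coloneqq\epsilon^2/8$ and $R_1\coloneqq\sqrt{1+\alpha^2}\le1+\epsilon$.
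  \smallskip

  \noindent\emph{Reduction to $E=0$.}
  By the trace theorem, there is $Z_1$ with $\mathcal CZ_1=\Psi_1$ on $\partial\IH$ and $\|Z_1\|_{2,\IH}\lesssim E$.
  By \eqref{eq: splitting} with $R=R_1$, there are $Z_2$ and $F_2\in\BL(R_1)$ such that
  \[
    (\Delta+1)Z_2=F_1-(\Delta+1)Z_1+F_2,\qquad\mathcal CZ_2|_{\partial\IH}=0,\qquad\|Z_2\|_{2,\IH}+\|F_2\|\lesssim E.
  \]
  Replacing $U$ by $U-Z_1-Z_2$ and $F$ by $F-F_2$, we may assume $F_1=0$ and $\Psi_1=0$.
  \smallskip

  \noindent\emph{Tangential frequencies.}
  Let $\xi'$ be the variable dual to $y'$, and let $U^+$ be the part of $U$ with $|\xi'|>R_1$.
  It solves the problem with zero data, so the real part of the energy identity reads $\|\nabla U^+\|_\IH=\|U^+\|_\IH$.
  As $\|\nabla U^+\|_\IH\ge R_1\|U^+\|_\IH$, we get $U^+=0$.
  \smallskip

  \noindent\emph{Continuation in the normal direction.}
  For almost every $\xi'$ with $|\xi'|\le R_1$, the partial Fourier transforms $\mathsf u(t)$ and $\mathsf f(t)$ of $U$ and $F$ satisfy
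  \begin{equation}\label{eq: ode}
    \mathsf u''+\mu\mathsf u=\mathsf f\quad\text{for }t>0,\qquad\mu\coloneqq1-|\xi'|^2\in[-\alpha^2,1].
  \end{equation}
  Here $\mathsf f\in L^2(\IR)$ has band limit $\omega\coloneqq(R_1^2-|\xi'|^2)^{1/2}$.
  Set $\beta\coloneqq\omega+\epsilon$, so that $|\mu|\le\beta^2$ and $\|\mathsf f^{(j)}\|_\IR\le\beta^j\|\mathsf f\|_\IR$ for all $j$.
  Set also $\mathsf k\coloneqq\|\mathsf u\|_{2,(0,\infty)}+\|\mathsf f\|_\IR$.

  Let $n\ge2$ be an integer, $\ell\coloneqq2n/\epsilon$ and $I\coloneqq(-\ell,\infty)$.
  We extend $\mathsf u$ to $t<0$ as a solution of \eqref{eq: ode}.
  The fundamental solutions $\cos(\sqrt\mu\,t)$ and $\sin(\sqrt\mu\,t)/\sqrt\mu$, and their first derivatives, are bounded by $(1+|t|)e^{\alpha|t|}$.
  Duhamel's formula therefore gives
  \[
    \|\mathsf u\|_I+\|\mathsf u'\|_I\lesssim\ell^2e^{\alpha\ell}\,\mathsf k\lesssim n^2e^{\epsilon n/4}\,\mathsf k.
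  \]
  Differentiating \eqref{eq: ode} yields $\beta^{-j-2}\|\mathsf u^{(j+2)}\|_I\le\beta^{-j}\|\mathsf u^{(j)}\|_I+\epsilon^{-2}\mathsf k$.
  Hence, with a constant depending only on $\epsilon$,
  \begin{equation}\label{eq: derivatives}
    \|\mathsf u^{(j)}\|_I\lesssim n^2e^{\epsilon n/4}\beta^j\,\mathsf k,\qquad0\le j\le n.
  \end{equation}

  \noindent\emph{Truncation.}
  We use a cutoff of the classical type \cite[Section 1.3]{Hormander}.
  Let $\zeta$ be the convolution of $\boldsymbol 1_{(0,\infty)}$ with $n$ copies of $\frac\epsilon2\boldsymbol 1_{(-2/\epsilon,0)}$.
  Each copy has mass $1$ and a derivative of total variation $\epsilon$.
  Thus $\zeta=1$ for $t\ge0$, $\zeta=0$ for $t\le-\ell$, and $|\zeta^{(j)}|\le\epsilon^j$ for $j\le n$.
  By the Leibniz rule and \eqref{eq: derivatives},
  \[
    \|(\zeta\mathsf u)^{(n)}\|_\IR\lesssim n^2e^{\epsilon n/4}(\beta+\epsilon)^n\,\mathsf k.
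  \]
  Let $\mathsf w$ be the part of $\zeta\mathsf u$ with frequencies $|\tau|\le\beta+2\epsilon$.
  Since $\beta+2\epsilon\le2$, we have $(\beta+\epsilon)/(\beta+2\epsilon)\le e^{-\epsilon/2}$.
  Plancherel's theorem then gives
  \begin{gather*}
    \|\zeta\mathsf u-\mathsf w\|_{2,\IR}\lesssim(\beta+2\epsilon)^{-n}\|(\zeta\mathsf u)^{(n)}\|_\IR\lesssim n^2e^{-\epsilon n/4}\,\mathsf k\lesssim e^{-\epsilon n/8}\,\mathsf k,\\
    \|\mathsf w\|_\IR\le\|\mathsf u\|_I\lesssim e^{3\epsilon n/8}\,\mathsf k.
  \end{gather*}
  Choose the least $n\ge2$ with $e^{-\epsilon n/8}\le\delta$.
  Let $W$ have partial Fourier transform $\mathsf w$ for $|\xi'|\le R_1$, and $0$ otherwise.
  On the support of $\widehat W$, we have $|(\xi',\tau)|\le|(\xi',\omega)|+3\epsilon=R_1+3\epsilon\le R_2$.
  Squaring the last two bounds and integrating over the bounded set $|\xi'|\le R_1$ concludes the proof.
\end{proof}

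\subsection{The improvement step}

\begin{proof}[Proof of Proposition \ref{prop: step}]
  Let $R_2\coloneqq(1+R')/2$, take $R_1$ from Lemma \ref{lem: flat}, and set $R\coloneqq(1+R_1)/2$.
  For bounded $\kappa$ we can take $w'=w$, so we assume that $\kappa$ is large in terms of $\Omega$.
  The remainder $r\coloneqq u-w$ satisfies
  \[
    (\Delta+1)r=\phi_1\coloneqq\phi-(\Delta+1)w\in\BL(R),\qquad\|r\|_{2,\Omega_\kappa}+\|\phi_1\|\lesssim K.
  \]
  Consider the $O(\kappa^2)$ bumps $\chi_j$ in \eqref{eq: partition} whose supports meet $\overline{\Omega_\kappa}$, and put $\omega_j\coloneqq\Omega_\kappa\cap\supp\chi_j$.
  Choose bumps $\widetilde\chi_j$ equal to $1$ on $\supp\chi_j$, whose supports have bounded overlap.
  \smallskip

  \noindent\emph{Boundary patches.}
  Suppose that $\supp\chi_j$ contains a boundary point.
  Rigid motions preserve band limits, so we may assume that this point is the origin and that, on $\supp\widetilde\chi_j$, the domain is given by $y_d>\gamma(y')\coloneqq\kappa\gamma_0(y'/\kappa)$.
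  Here $\gamma_0(0)=0$, $\nabla\gamma_0(0)=0$, and $\gamma_0\in C_c^\infty(\IR^{d-1})$ has derivatives bounded in terms of $\Omega$.
  The map $\Phi_j(y',t)\coloneqq(y',t+\gamma(y'))$ and its inverse satisfy the hypothesis of Lemma \ref{lem: transfer}.
  They have identity differential at the origin and transform bumps centred there into bumps.
  We extend the outer normal by $\bn\coloneqq(\nabla\gamma,-1)/\sqrt{1+|\nabla\gamma|^2}$.
  On $\supp\widetilde\chi_j$, with $\boldsymbol e_d$ the last coordinate vector,
  \begin{equation}\label{eq: flatness}
    |\nabla\gamma|+|\nabla^2\gamma|+|\bn+\boldsymbol e_d|+|\nabla\bn|\lesssim L^{-1}.
  \end{equation}

  Let $U_j\coloneqq(\chi_jr)\circ\Phi_j\in H^2(\IH)$.
  By the chain rule and \eqref{eq: flatness},
  \begin{equation}\label{eq: local equation}
    \big\|(\Delta+1)U_j-(\chi_j\phi_1)\circ\Phi_j\big\|_\IH\lesssim L^{-1}\|r\|_{2,\omega_j}.
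  \end{equation}
  On $\partial\IH$, the boundary condition for $u$ gives $\mathcal CU_j=-(\chi_jw)\circ\Phi_j$ in the Dirichlet case, and
  \[
    \mathcal CU_j=-\big(\chi_j(\bn\cdot\nabla w-\ii w)\big)\circ\Phi_j-\big(\chi_j(\bn+\boldsymbol e_d)\cdot\nabla r+r\,\partial_d\chi_j\big)\circ\Phi_j
  \]
  in the impedance case.
  By \eqref{eq: flatness}, the last term has $H^1(\IH)$-norm $\lesssim L^{-1}\|r\|_{2,\omega_j}$.

  The terms containing $\phi_1$ or $w$ are sums of bumps multiplied by elements of $\BL(R)$ composed with $\Phi_j$.
  By Lemma \ref{lem: transfer}, each is an element of $\BL(R_1)$ of norm $\lesssim\kappa K$, up to a remainder of $H^2$-norm $\lesssim\kappa^{-m}K$.
  Lemma \ref{lem: flat} thus applies with $E\lesssim L^{-1}\|r\|_{2,\omega_j}+\kappa^{-m}K$ and $K_1\lesssim\kappa K$.
  Taking $\delta=\kappa^{-m-1}$, we obtain $W_j\in\BL(R_2)$ such that
  \begin{equation}\label{eq: local approximation}
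    \|U_j-W_j\|_{2,\IH}\lesssim L^{-1}\|r\|_{2,\omega_j}+\kappa^{-m}K,\qquad\|W_j\|\lesssim\kappa^{3m+4}K.
  \end{equation}

  \noindent\emph{Interior patches.}
  If $\supp\chi_j\subset\Omega_\kappa$, let $\Phi_j$ be the identity, let $U_j\coloneqq\chi_jr$, and let $W_j$ be the projection of $U_j$ onto $\BL(R_1)$.
  Estimate \eqref{eq: local equation} holds with $\IR^d$ in place of $\IH$.
  So does \eqref{eq: local approximation}, by Lemma \ref{lem: transfer} and because $|\eta|^2-1\gtrsim1+|\eta|^2$ for $|\eta|\ge R_1$.
  \smallskip

  \noindent\emph{Summation.}
  Lemma \ref{lem: transfer}, with $4m+4$ in place of $m$, provides $w_j\in\BL(R')$ such that
  \[
    \|\widetilde\chi_j\,(W_j\circ\Phi_j^{-1})-w_j\|_{2,\IR^d}\lesssim\kappa^{-m}K,\qquad\|w_j\|\lesssim\kappa^{3m+5}K.
  \]
  Set $w'\coloneqq w+\sum_jw_j$, so that $\|w'\|\lesssim\kappa^{3m+7}K$.
  In $\Omega_\kappa$,
  \[
    u-w'=\sum_j\widetilde\chi_j\,\big((U_j-W_j)\circ\Phi_j^{-1}\big)+\sum_j\big(\widetilde\chi_j\,(W_j\circ\Phi_j^{-1})-w_j\big).
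  \]
  The terms of the first sum have supports of bounded overlap, and so do the sets $\omega_j$.
  By \eqref{eq: local approximation}, its $H^2(\Omega_\kappa)$-norm is therefore $\lesssim L^{-1}\|r\|_{2,\Omega_\kappa}+\kappa^{1-m}K$.
  The second sum has norm $\lesssim\kappa^{2-m}K$ by the triangle inequality.
\end{proof}

\end{document}
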